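\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\uk}{\underline{k}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Vol}{Vol}

\title{FKG-inequalities for weighted compositions and partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the measures on the dominance lattice of partitions that satisfy the FKG inequality hereditarily. We deduce the inequality, with an optimal remainder, for all Gibbs measures whose weights $w$ make $kw(k)$ log-concave. This extends the theorem of Kerner and N\'emethi ($w=1$) and that of Cohen and Sackrowitz ($w$ log-concave). The factor $k$ cannot be replaced by $k^\ga$ with $\ga>3/2$. We also prove the inequality for the Plancherel, Jack and Ewens--Pitman measures. In particular, the lengths of the longest increasing and decreasing subsequences of a random permutation are negatively correlated.
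\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\mu$ be a probability measure on a finite poset $X$. For $f,g:X\to\R$ put $\Av(f)=\sum_x\mu(x)f(x)$ and $\Cov(f,g)=\Av(fg)-\Av(f)\Av(g)$. We say that $\mu$ has the \emph{FKG property} if
\begin{equation}\label{Eq.FKG}
\Cov(f,g)\ge0\quad\text{for all non-decreasing }f,g.
\end{equation}

\begin{Example}
On a chain every measure has this property, by Chebyshev's inequality.
\end{Example}

The standard source of further examples is the following result.

\begin{Theorem}[\cite{FKG}]
If $X$ is a distributive lattice and $\mu(x\wedge y)\mu(x\vee y)\ge\mu(x)\mu(y)$ for all $x,y$, then $\mu$ has the FKG property.
\end{Theorem}

\subsection{}
The partitions of $n$ into at most $r$ parts form a lattice $\cP_{n,r}$ under dominance, and in general it is not distributive. Kerner and N\'emethi \cite[Theorem 3.1]{KN} proved \eqref{Eq.FKG} for one measure on it, the image of the uniform measure on compositions. They also showed that equality forces $f$ or $g$ to be constant.

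The closest other work is that of Cohen and Sackrowitz \cite{CS} on the unbiasedness of Schur-convex tests of homogeneity. The correlation inequality behind their result amounts to \eqref{Eq.FKG} for compositions weighted by $\prod_iw(k_i)$, with $w$ log-concave. We credit this case to them, together with the device of conditioning on the largest part.

\subsection{}
We go further in three ways.
\begin{itemize}
\item Theorem \ref{Thm.Criterion} is a necessary and sufficient condition for an arbitrary positive measure on $\cP_{n,r}$ to have the FKG property on a natural family of subsets, the \emph{windows}. Only one pair of events per window has to be tested.
\item Theorem \ref{Thm.Main}, the main result, proves \eqref{Eq.FKG} when only $kw(k)$ is log-concave, and allows an arbitrary extra factor depending on the number of parts. This admits strictly log-convex weights, such as those of the cycle type of a random permutation. The equality statement of \cite{KN} becomes a lower bound for the covariance, with the best constant.
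\item Theorem \ref{Thm.Jack} treats measures that are not products over the parts, including the Plancherel measure and the Jack $z$-measures.
\end{itemize}
Applications to permutations and mixed volumes are given in \S\ref{Sec.Applications}.

\subsection{}
Two questions are not settled here. The main theorem fails if $kw(k)$ is replaced by $k^\ga w(k)$ with $\ga>3/2$ (Proposition \ref{Prop.Limit}). We expect it to hold for $1<\ga\le3/2$, but have no proof. For the counting measure on $\cP_{n,r}$ we only reduce the problem to an explicit inequality between coefficients of Gaussian polynomials, see \eqref{Eq.Gauss}.

\section{The poset $\cP_{n,r}$}

\subsection{Compositions and partitions}
Fix $n,r\ge2$. Let $\cK_{n,r}$ be the set of $\uk\in\mathbb Z_{\ge0}^r$ with sum $n$. We identify its quotient by the permutations of the entries with the set $\cP_{n,r}$ of non-increasing vectors $\la\in\cK_{n,r}$. Write $m_k(\la)$ for the number of entries equal to $k$, $\ell(\la)$ for the number of non-zero entries, and $e_i$ for the unit vectors.

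The dominance order is defined by $\la\preceq\la'$ iff $\la_1+\dots+\la_i\le\la'_1+\dots+\la'_i$ for all $i$. It is generated by moving one cell of the Young diagram to a higher row, and it is reversed by conjugation \cite{Bry}. Its maximum is $\hat1=(n,0,\dots,0)$. Its minimum $\hat0$ has entries differing by at most one. For non-decreasing $f$ put $\osc f=f(\hat1)-f(\hat0)$.

All measures on $\cP_{n,r}$ are strictly positive. On a non-empty subset $W$ we use the conditional measure, and write $\Av_W$, $\Cov_W$.

\subsection{Windows}
Fix integers $0\le a\le b$ and two non-increasing, possibly empty, sequences: $\al$ with entries $\ge b$, and $\beta$ with entries $\le a$. The corresponding \emph{window} is the set
\[
W=\{(\al,\nu,\beta)\in\cP_{n,r}:\ b\ge\nu_1\ge\dots\ge\nu_s\ge a\},
\]
provided it is non-empty. For instance, $\cP_{n,r}$ and $\cP_{n,r}\setminus\{\hat1\}$ are windows. When $s\ge1$ the window contains the two upward closed sets
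\[
A=\{\nu_1=b\},\qquad B=\{\nu_s=a\}.
\]
If $a<b$, each of $A$, $W\setminus A$, $B$, $W\setminus B$ is either empty or a window with a smaller value of $s+b-a$.

If $s\le2$ or $b-a\le2$, then $W$ is a chain. (In the second case $\nu$ is determined by its number of entries equal to $b$, and increases with this number.) We call the other windows \emph{large}.

\subsection{Conditioning}
Split a probability space into non-empty blocks $W_j$, and let $\bar f$ be equal to $\Av_{W_j}(f)$ on $W_j$. Then
\begin{equation}\label{Eq.Total}
\Cov(f,g)=\sum_j\mu(W_j)\Cov_{W_j}(f,g)+\Cov(\bar f,\bar g).
\end{equation}
In particular, if the FKG property holds on a non-empty proper subset $C$ and on its complement, then for non-decreasing $f,g$
\begin{equation}\label{Eq.Two}
\Cov(f,g)\ge\frac{\Cov(f,\one_C)\Cov(g,\one_C)}{\Var(\one_C)}.
\end{equation}

\begin{Lemma}\label{Lem.Remainder}
Suppose $\mu$ has the FKG property on $\cP_{n,r}\setminus\{\hat1\}$. Then all non-decreasing $f,g$ on $\cP_{n,r}$ satisfy
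\begin{equation}\label{Eq.Sharp}
\Cov(f,g)\ge\mu(\hat0)\,\mu(\hat1)\,\osc f\,\osc g,
\end{equation}
and the constant $\mu(\hat0)\mu(\hat1)$ is the best possible.
\end{Lemma}

\begin{proof}
The functions $F=f(\hat1)-f$ and $G=g(\hat1)-g$ are non-negative, non-increasing and vanish at $\hat1$. The hypothesis gives $\Av(F)\Av(G)\le(1-\mu(\hat1))\Av(FG)$. Hence
\[
\Cov(f,g)=\Cov(F,G)\ge\mu(\hat1)\Av(FG)\ge\mu(\hat1)\mu(\hat0)F(\hat0)G(\hat0).
\]
Equality holds for $f=\one_{\{\hat1\}}$ and $g=1-\one_{\{\hat0\}}$.
\end{proof}

\subsection{A criterion}

\begin{Theorem}\label{Thm.Criterion}
A measure $\mu$ on $\cP_{n,r}$ has the FKG property on every window if and only if every large window satisfies
\begin{equation}\label{Eq.Criterion}
\mu(A\cap B)\,\mu\big(W\setminus(A\cup B)\big)\ge\mu(A\setminus B)\,\mu(B\setminus A).
\end{equation}
\end{Theorem}

\begin{Example}
Let $p(N;M,s)$ count the partitions of $N$ into at most $s$ parts of size at most $M$. The counting measure has the FKG property on all windows, for all $n,r$, if and only if
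\begin{equation}\label{Eq.Gauss}
p(N;M,s)\,p(N;M-1,s-1)\le p(N;M-1,s)\,p(N;M,s-1)
\end{equation}
for all $N\ge0$ and $M,s\ge3$. We conjecture that \eqref{Eq.Gauss} is true.
\end{Example}

\begin{proof}[Proof of Theorem \ref{Thm.Criterion}]
Condition \eqref{Eq.Criterion} says that $c:=\Cov_W(\one_A,\one_B)\ge0$, so it is necessary. For sufficiency we use induction on $s+b-a$. Chains need no proof, so let $W$ be large. If one of $A$, $W\setminus A$, $B$, $W\setminus B$ is empty, then $W$ is itself a smaller window. Otherwise the FKG property holds on all four sets, by induction.

\smallskip
\textbf{Step 1.} We check that $A\ne B$. Put $M=b-a$ and $N=\sum_i(\nu_i-a)$, which is constant on $W$. If $N\ge M+s-1$, some element of $W$ has $\nu_1=b$ and $\nu_s>a$. Otherwise $N\le M+s-2\le(s-1)(M-1)$, because $s,M\ge3$. Then some element has $\nu_1<b$ and $\nu_s=a$.

Since $c\ge0$ and $A\neq B$, the Cauchy--Schwarz inequality is strict:
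\[
c^2<\Var_W(\one_A)\Var_W(\one_B).
\]

\textbf{Step 2.} Let $f$ be non-decreasing, $x=\Cov_W(f,\one_A)$ and $y=\Cov_W(f,\one_B)$. Apply \eqref{Eq.Two} with $(C,g)=(B,\one_A)$, and then with $(C,g)=(A,\one_B)$:
\[
x\ge\frac{c\,y}{\Var_W(\one_B)}\ge\frac{c^2}{\Var_W(\one_A)\Var_W(\one_B)}\,x.
\]
By Step 1 this forces $x\ge0$. Likewise $\Cov_W(g,\one_A)\ge0$ for any non-decreasing $g$. Now \eqref{Eq.Two} with $C=A$ gives $\Cov_W(f,g)\ge0$.
\end{proof}

\section{The inequality for Gibbs averages over $\cP_{n,r}$}

Positive numbers $w(1),\dots,w(n)$ and $V(1),\dots,V(r)$ define the \emph{Gibbs measure} (cf.\ \cite{Pit})
\begin{equation}\label{Eq.Gibbs}
\mu(\la)\ \propto\ V(\ell(\la))\prod_{k\ge1}\frac{w(k)^{m_k(\la)}}{m_k(\la)!}.
\end{equation}

\begin{Theorem}\label{Thm.Main}
Suppose the sequence $kw(k)$, $1\le k\le n$, is log-concave, and let $V$ be arbitrary.

\noindent(a) The measure \eqref{Eq.Gibbs} has the FKG property on every window.

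\noindent(b) All non-decreasing $f,g:\cP_{n,r}\to\R$ satisfy
\[
\Av(fg)-\Av(f)\Av(g)\ge\mu(\hat0)\,\mu(\hat1)\,\osc f\,\osc g,
\]
and the constant is the best possible. In particular $\Av(fg)=\Av(f)\Av(g)$ iff $f$ or $g$ is constant.
\end{Theorem}

\begin{Example}\label{Ex.Gibbs}
1. Choose any $w(0)>0$ and $V(\ell)=w(0)^{r-\ell}/(r-\ell)!$. Then $\mu$ is the image of the measure on $\cK_{n,r}$ proportional to $\prod_iw(k_i)$. If $w$ is log-concave, so is $kw(k)$. Thus the cases of \cite{KN} and \cite{CS} are included.

2. The Dirichlet-multinomial law has $w(k)=t(t+1)\cdots(t+k-1)/k!$ with $t>0$. Consecutive terms of $kw(k)$ have ratio $1+t/k$, so the theorem applies for every $t$. For $t<1$ the weight $w$ is strictly log-convex.

3. For $r=n$ and $w(k)=1/k$ we get the cycle type of a random permutation, weighted by any positive function of its number of cycles. The choice $V(\ell)=t^\ell$ is the Ewens measure.
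\end{Example}

\begin{proof}[Proof of Theorem \ref{Thm.Main}]
Part (b) follows from (a) and Lemma \ref{Lem.Remainder}. For (a) we verify \eqref{Eq.Criterion} in a large window. Put $M=b-a$ and $N=\sum_i(\nu_i-a)$.

\smallskip
\textbf{Step 1.} Define $Z_t(L)$, for $t\ge0$, by
\[
\sum_{L}Z_t(L)x^L=\frac1{t!}\Big(\sum_{k=1}^{M-1}w(a+k)x^k\Big)^t,
\]
and put $Z_t=0$ for $t<0$. Let $\mu_{ij}$ be the mass of those elements of $W$ for which $\nu$ has exactly $i$ entries equal to $b$ and $j$ entries equal to $a$.

In \eqref{Eq.Gibbs} the factors with $k<a$ or $k>b$ are constant on $W$. The factor with $k=b$ depends only on $i$. The factor with $k=a$ (absent if $a=0$) and the factor $V(\ell)$ depend only on $j$. Summing over the entries strictly between $a$ and $b$ gives
\[
\mu_{ij}=\phi(i)\,\psi(j)\,Z_{s-i-j}(N-iM)
\]
with some $\phi,\psi\ge0$. Inequality \eqref{Eq.Criterion} is the sum over $i,j\ge1$ of the inequalities $\mu_{i0}\mu_{0j}\le\mu_{00}\mu_{ij}$. So it is enough to prove
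\begin{equation}\label{Eq.Goal}
Z_{s-i}(N-iM)\,Z_{s-j}(N)\le Z_{s-i-j}(N-iM)\,Z_s(N),\qquad i,j\ge1.
\end{equation}

\textbf{Step 2.} Put $v(k)=kw(a+k)$ for $1\le k\le M-1$, and $v(k)=0$ otherwise. On its support $v$ is the product of the log-concave sequences $k/(a+k)$ and $(a+k)w(a+k)$, so it is log-concave.

Differentiating the generating function gives
\[
L\,Z_{t+1}(L)=\sum_kv(k)Z_t(L-k),\qquad t\ge0.
\]
(A recursion of this kind is used, under a similar hypothesis, by Hansen \cite{Han}.) Thus $Z_{t+1}=QZ_t$, where $Q$ is the matrix indexed by $\mathbb Z_{\ge0}$ with $Q(L,L')=v(L-L')/L$ for $L\ge1$, and $Q(0,L')=0$.

All $2\times2$ minors of $Q$ are non-negative, by the log-concavity of $v$. The same holds for the matrix with the two columns $(Z_0,Z_j)$, because $Z_0$ is supported at $0$. By the Cauchy--Binet formula it holds for $(Z_t,Z_{t+j})=Q^t(Z_0,Z_j)$. That is,
\begin{equation}\label{Eq.TP}
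Z_{t+j}(L)\,Z_t(L')\le Z_t(L)\,Z_{t+j}(L')\qquad\text{for }t\ge0,\ 0\le L\le L'.
\end{equation}

\textbf{Step 3.} We may assume that the left side of \eqref{Eq.Goal} is non-zero. Then $iM\le N\le(s-j)(M-1)$, so $t:=s-i-j\ge0$ and $L:=N-iM\ge0$.

The entry $Q^i(N,L')$ vanishes unless $L'\ge N-i(M-1)>L$. Multiply \eqref{Eq.TP} by this entry and sum over $L'$. Since $Q^iZ_t=Z_{s-j}$ and $Q^iZ_{t+j}=Z_s$, the result is \eqref{Eq.Goal}.
\end{proof}

On compositions only one of the two functions has to be symmetric. For $g:\cK_{n,r}\to\R$ let $\tilde g:\cP_{n,r}\to\R$ be its average over the permutations of the entries. If $g$ is non-decreasing in the sense of \cite{KN}, then $\tilde g$ is non-decreasing.

\begin{Corollary}\label{Cor.Compositions}
Give $\cK_{n,r}$ the measure proportional to $\prod_iw(k_i)$, where $w(0),\dots,w(n)>0$ and $kw(k)$ is log-concave for $k\ge1$. Let $\mu$ be its image on $\cP_{n,r}$. If $f$ is symmetric and $\tilde f,\tilde g$ are non-decreasing, then
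\[
\Cov(f,g)\ge\mu(\hat0)\mu(\hat1)\osc\tilde f\,\osc\tilde g.
\]
\end{Corollary}

Indeed, $\Cov(f,g)=\Cov(\tilde f,\tilde g)$. For $w=1$ this contains all three parts of \cite[Theorem 3.1]{KN}. The constant is then $r\binom rj/\binom{n+r-1}{n}^2$, where $j$ is the remainder of $n$ modulo $r$.

\smallskip
The hypothesis on $w$ cannot be weakened much.

\begin{Proposition}\label{Prop.Limit}
For every $\ga>3/2$ there are $n$ and $w$, with $k^\ga w(k)$ log-concave, such that the measure \eqref{Eq.Gibbs} on $\cP_{n,3}$ with $V=1$ does not have the FKG property.
\end{Proposition}

\begin{proof}
The condition on $w$ weakens as $\ga$ grows, so assume $\ga<2$.

\smallskip
\textbf{Step 1.} Put $c(S)=\frac12\sum_{k=1}^{S-1}k^{-\ga}(S-k)^{-\ga}$. Then
\[
S^\ga c(S)=\sum_{k<S/2}k^{-\ga}(1-k/S)^{-\ga}+O(S^{-\ga}).
\]
Passing to Riemann sums, we get $S^\ga c(S)=\zeta(\ga)+(I+o(1))S^{1-\ga}$, where
\[
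I=\int_0^{1/2}y^{-\ga}\big((1-y)^{-\ga}-1\big)\,dy-\int_{1/2}^\infty y^{-\ga}\,dy.
\]
With $P=y(1-y)$ one has $(\ga-1)P^{-\ga}=(4\ga-6)P^{1-\ga}-\big((1-2y)P^{1-\ga}\big)'$. Integrating over $[\eta,1/2]$ and letting $\eta\to0$ gives
\[
I=\frac{4\ga-6}{\ga-1}\int_0^{1/2}P^{1-\ga}dy>0.
\]
So $S^\ga c(S)$ tends to its limit from above, and there is a last index $S_0\ge2$ at which it is maximal. Consequently
\begin{equation}\label{Eq.Bad}
\frac{S_0^{-\ga}}{\sum_{S\ge S_0}S^{-\ga}}<\frac{c(S_0)}{\sum_{S\ge S_0}c(S)}.
\end{equation}

\textbf{Step 2.} Take $n=b+S_0$ and $w(k)=k^{-\ga}\varepsilon^{\max(k-b,0)}$. Consider the upward closed sets $X=\{\la_1\ge b\}$ and $Y=\{\la_3=0\}$. As $\varepsilon\to0$, the measure tends to the one with weights $k^{-\ga}$, conditioned on $\la_2+\la_3\ge S_0$.

Next let $b\to\infty$. The factor $b^\ga\la_1^{-\ga}$ is at most $3^\ga$, and tends to $1$ for fixed $(\la_2,\la_3)$. By dominated convergence, the probabilities of $X$ given $Y$ and given its complement tend to the left and the right side of \eqref{Eq.Bad}. Hence $\Cov(\one_X,\one_Y)<0$ for a large $b$ and a small $\varepsilon$.
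\end{proof}

The exponent $3/2$ corresponds to the positive stable law of index $1/2$, which is also the threshold in Simon's theorem on multiplicative strong unimodality \cite{Sim}.

\section{The inequality for measures on the Young graph}

\subsection{Adding and removing cells}
Let $\cY$ be the set of partitions of size at most $n$ with at most $r$ parts, and let $\pi>0$ be a function on $\cY$. A system of \emph{rates} consists of positive numbers $u_i(\la)$, $d_i(\la+e_i)$, given whenever $\la,\la+e_i\in\cY$, such that
\begin{equation}\label{Eq.Balance}
\pi(\la)\,u_i(\la)=\pi(\la+e_i)\,d_i(\la+e_i).
\end{equation}
All other values of $u_i,d_i$ are zero. Monotonicity always refers to dominance among partitions of the same size.

\begin{Proposition}\label{Prop.Rates}
Suppose that

\noindent(i) when $\la_1,\dots,\la_i$ are fixed, $u_i$ is non-decreasing and $d_i$ is non-increasing;

\noindent(ii) $\sum_iu_i$ is non-increasing and $\sum_id_i$ is non-decreasing.

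\noindent Then the measure $\mu\propto\pi$ on $\cP_{n,r}$ has the FKG property on every non-empty set $\{\la_1\le b\}$. In particular it satisfies \eqref{Eq.Sharp}.
\end{Proposition}

\begin{Example}
The Ewens--Pitman measure \cite{Pit}, with parameters $0\le\kappa<1$ and $t>-\kappa$, is \eqref{Eq.Gibbs} with $r=n$,
\[
w(k)=\frac{(1-\kappa)(2-\kappa)\cdots(k-1-\kappa)}{k!},\qquad V(\ell)=\prod_{i=1}^{\ell-1}(t+i\kappa).
\]
Use the same formula for $\pi$. Put $u_i=(k-\kappa)m_k$ if $i$ is the first row of length $k\ge1$, and $d_i=km_k$ if it is the last one. Put $u_{\ell+1}=t+\kappa\ell$ for $\ell\ge1$, and $u_1(\varnothing)=1$. Then \eqref{Eq.Balance} holds, and the sums in (ii) depend only on $|\la|$. Condition (i) holds because the number of rows below row $i$ with length $\la_i$ is non-decreasing. So \eqref{Eq.Sharp} holds for all $\kappa,t$, although $w(k)$ has order $k^{-1-\kappa}$.
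\end{Example}

\begin{proof}[Proof of Proposition \ref{Prop.Rates}]
Let $T(\al,N)$ be the set of $\la\in\cY$ of size $N$ that begin with $\al=(\al_1,\dots,\al_k)$, with the measure proportional to $\pi$. We prove the FKG property of all non-empty $T(\al,N)$ by downward induction on $k$. The case $k=r$ is trivial.

Let $\al'$ have length $k-1$, and split $T(\al',N)$ according to the value $j$ of $\la_k$. These values form an interval. We claim that the average of a non-decreasing $f$ over the block $\{\la_k=j\}$ is non-decreasing in $j$. Given this, \eqref{Eq.Total} and Chebyshev's inequality prove the FKG property of $T(\al',N)$, and also of its subsets $\{\la_k\le b\}$. For $k=1$ this is the proposition.

To prove the claim, put $\al=(\al',j)$ and suppose that $T_0=T(\al,N)$ and $T_1=T(\al+e_k,N)$ are non-empty. Then so is $T_-=T(\al,N-1)$. Define $h(\la)=f(\la+e_k)$ on $T_-$.

\smallskip
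\textbf{Step 1.} By (i) and (ii), $U=\sum_{i>k}u_i$ is non-increasing on $T_-$, and $D=\sum_{i>k}d_i$ is non-decreasing on $T_0$. We have
\[
\Av_{T_0}(f)\le\frac{\Av_{T_0}(fD)}{\Av_{T_0}(D)}\le\frac{\Av_{T_-}(hU)}{\Av_{T_-}(U)}\le\Av_{T_-}(h).
\]
The outer inequalities are the induction hypothesis. By \eqref{Eq.Balance}, both fractions are averages over the pairs $(\la,i)$ with $\la\in T_-$, $i>k$ and $\la+e_i\in T_0$, with the same weights $\pi(\la)u_i(\la)$. The first averages $f(\la+e_i)$ and the second averages $f(\la+e_k)$. As $\la+e_i\preceq\la+e_k$, the middle inequality follows.

\smallskip
\textbf{Step 2.} The map $\la\mapsto\la+e_k$ identifies $T_-$ with the downward closed subset $\{\la_{k+1}\le j\}$ of $T_1$. On this subset put
\[
\rho(\la+e_k)=\frac{\pi(\la)}{\pi(\la+e_k)}=\frac{d_k(\la+e_k)}{u_k(\la)},
\]
and put $\rho=0$ on the rest of $T_1$. By (i), $\rho$ is non-increasing. The induction hypothesis gives
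\[
\Av_{T_-}(h)=\frac{\Av_{T_1}(f\rho)}{\Av_{T_1}(\rho)}\le\Av_{T_1}(f).
\]
Together with Step 1 this proves the claim.
\end{proof}

\subsection{Jack measures}
Fix $\theta>0$. For a cell $\square=(i,j)$ of $\la$ put $c(\square)=(j-1)-\theta(i-1)$ and $h(\square)=\mathrm{arm}(\square)+\theta\,\mathrm{leg}(\square)$. For a function $\varphi$ define
\begin{equation}\label{Eq.Jack}
\pi(\la)=\prod_{\square\in\la}\frac{\varphi(c(\square))}{(h(\square)+1)(h(\square)+\theta)}.
\end{equation}

\begin{Theorem}\label{Thm.Jack}
Let $r\le n$, and let $\varphi\in C^2[-\theta r,n]$ be positive at $c(\square)$ for every cell of every $\la\in\cP_{n,r}$. Suppose that one of the following holds:

\noindent(a) $r=n$ and $\varphi''$ is monotone;

\noindent(b) $\varphi(-\theta r)=0$ and $\varphi''$ is non-increasing.

\noindent Then the measure $\mu\propto\pi$ on $\cP_{n,r}$ satisfies \eqref{Eq.Sharp}.
\end{Theorem}

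\begin{Example}
For $\varphi=1$ we get the Jack--Plancherel measure, which for $\theta=1$ is the Plancherel measure. For $\theta=1$ and $\varphi(c)=r+c$ we get the Schur--Weyl measure. The quadratics $\varphi(c)=(z+c)(z'+c)$ give the $z$-measures \cite{Ker}. The function $\varphi(c)=e^{tc}$ is allowed for every real $t$.
\end{Example}

The proof uses Kerov's transition and cotransition weights \cite{Ker}. For $\theta=1$, inequalities of type (i) were proved by Bufetov and Gorin \cite{BG}. Li \cite{Li} recently coupled Plancherel measures conditioned on consecutive values of $\la_1$, with respect to a relation other than dominance.

\begin{proof}[Proof of Theorem \ref{Thm.Jack}]
Up to a constant factor in $\pi$, conjugation replaces $(\theta,\varphi(c))$ by $(1/\theta,\varphi(-\theta c))$. It reverses the order, so it preserves \eqref{Eq.Sharp}. Thus in both cases we may assume that $\varphi''$ is non-increasing.

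\smallskip
\textbf{Step 1.} Pad $\la\in\cY$ with zeros to length $R=n+1$, and put $x_j=\la_j-\theta(j-1)$. Then $x_j-x_{j+1}\ge\theta$. Define
\[
G_\la(t)=\frac1{t+\theta R}\prod_{j=1}^R\frac{t-x_j+\theta}{t-x_j}.
\]
The residue of $G_\la$ at $x_i$ and the residue of $-1/G_\la$ at $x_i-\theta$ are
\[
p_i=\frac{\theta}{x_i+\theta R}\prod_{j\ne i}\Big(1+\frac\theta{x_i-x_j}\Big),\qquad
q_i=\theta\big(x_i+\theta(R-1)\big)\prod_{j\ne i}\Big(1-\frac\theta{x_i-x_j}\Big),
\]
and $G_\la=\sum_ip_i/(t-x_i)$. These numbers are non-negative. Moreover $p_i>0$ iff a cell can be added to row $i$, and $q_i>0$ iff a cell can be removed from it.

Suppose a cell can be added to row $i$. Let ``row'' and ``col'' denote the cells of $\la$ in row $i$ and in column $\la_i+1$, with $h$ computed in $\la$. Then
\[
p_i(\la)=\prod_{\rm row}\frac{h+\theta}{h+\theta+1}\prod_{\rm col}\frac{h+1}{h+1+\theta},\qquad
q_i(\la+e_i)=\theta\prod_{\rm row}\frac{h+2}{h+1}\prod_{\rm col}\frac{h+2\theta}{h+\theta}.
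\]
Indeed, the column cell in row $j<i$ has $h=x_j-x_i-\theta-1$, and the row products telescope over the cells with a given leg. Comparing with \eqref{Eq.Jack}, we see that $u_i=p_i\varphi(x_i)$ (for $|\la|<n$) and $d_i=q_i$, with $i\le r$, satisfy \eqref{Eq.Balance}.

\smallskip
\textbf{Step 2.} On $y\ge\theta$ the function $1+\theta/y$ is log-convex and $1-\theta/y$ is log-concave. Moving a cell upwards among the rows below row $i$ spreads two of the numbers $x_i-x_j$ apart and keeps their sum. So $p_i$ cannot decrease and $q_i$ cannot increase. This proves (i).

\smallskip
\textbf{Step 3.} Suppose $\la+e_j\in\cY$ and put $z=x_j(\la)$. Then
\begin{equation}\label{Eq.G}
G_{\la+e_j}(t)=G_\la(t)\Big(1+\frac{\theta}{(t-z-1)(t-z+\theta)}\Big).
\end{equation}
Since $G_\varnothing=1/t$, we get $1/G_\la=t-\theta|\la|t^{-1}+O(t^{-2})$ at infinity. Hence $\sum_id_i=\theta|\la|$.

For $|\la|<n$ the sum $\Sigma(\la)=\sum_iu_i(\la)$ equals $\sum p_i\varphi(x_i)$ taken over \emph{all} rows with $p_i>0$. Indeed, the only possible extra row is $i=r+1$. It does not occur in case (a), and contributes zero in case (b).

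Multiply \eqref{Eq.G} by a polynomial and sum the residues. Then approximate $\varphi$ by polynomials in the $C^2$ norm. For $|\la|\le n-2$ this gives
\[
\Sigma(\la+e_j)=\Sigma(\la)+\theta\sum_{i:\,p_i(\la)>0}p_i(\la)\,\varphi[x_i,\,z+1,\,z-\theta].
\]
The divided difference $\varphi[y_0,y_1,y_2]$ is the integral of $\varphi''(t_0y_0+t_1y_1+t_2y_2)$ over the standard simplex. So the right side is non-increasing in $z$, and $z$ is larger for a higher row. Thus $\Sigma$ does not increase when a cell moves up. This proves (ii), and Proposition \ref{Prop.Rates} applies.
\end{proof}

\section{Applications to permutations and mixed volumes}\label{Sec.Applications}

\subsection{Monotone subsequences}
For a permutation $\sigma$ of $n$ letters, let $I_j(\sigma)$ be the largest size of a union of $j$ increasing subsequences. Define $D_k(\sigma)$ in the same way with decreasing subsequences. By Greene's theorem \cite{Gre}, $I_j$ is the sum of the first $j$ rows of the Robinson--Schensted shape of $\sigma$, and $D_k$ is the sum of its first $k$ columns. For uniform $\sigma$ this shape has the Plancherel distribution. As $I_j$ is non-decreasing and $D_k$ is non-increasing under dominance, Theorem \ref{Thm.Jack} gives the following.

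\begin{Corollary}
For a uniform permutation of $n$ letters, $1\le j,k<n$ and all $x,y$,
\[
\mathbb P(I_j\ge x,\ D_k\ge y)\le\mathbb P(I_j\ge x)\,\mathbb P(D_k\ge y),\qquad\Cov(I_j,D_k)<0.
\]
\end{Corollary}

The case $j=k=1$ concerns the longest increasing and decreasing subsequences.

\subsection{Mixed volumes}
Let $A_1,\dots,A_r\subset\R^n$ be convex bodies with interior points. For $\uk\in\cK_{n,r}$ let $L(\uk)$ be the logarithm of the mixed volume $\Vol(A_1^{k_1},\dots,A_r^{k_r})$.

\begin{Corollary}
For any measure as in Corollary \ref{Cor.Compositions} and any symmetric non-decreasing function $C$,
\[
\Av(C\cdot L)\le\Av(C)\Av(L).
\]
\end{Corollary}

\begin{proof}
The Alexandrov--Fenchel inequality says that $L$ is concave along each segment of $\cK_{n,r}$ with direction $e_i-e_j$. The symmetrization of $L$ is also concave there, and it is symmetric about the midpoint of the segment. Hence $\tilde L$ is non-increasing. Apply Corollary \ref{Cor.Compositions} to $C$ and $-L$.
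\end{proof}

The case $w=1$ is due to Kerner and N\'emethi \cite[\S4]{KN}.

\end{document}
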